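\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Maximal Bell violation and its particle-loss threshold for two bimodal condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions in state-dependent potentials can create Einstein-Podolsky-Rosen entanglement between two bimodal condensates. We prove that the same collisions, interleaved with local pulses, bring the Clauser-Horne-Shimony-Holt value arbitrarily close to its quantum maximum $2\sqrt2$. With $N$ atoms per condensate and a nonlinearity $\chi$, this takes a time of order $\ln N/(N\chi)$, and a number of atoms proportional to $N^{2/3}$ may be lost during the sequence or miscounted at its end. We also prove a converse, for Poissonian atom numbers and counting errors that exceed $N^{1/3}$ by a power of $N$. If the loss rate exceeds $\chi N^{2/3}$ by any power of $N$, every sequence, however long, has a local hidden variable model up to a vanishing error. The tolerable loss rate is thus optimal in its exponent, and the duration is optimal up to a constant factor. The results are asymptotic in $N$ and hold in the four-mode model with one-body losses.
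\end{abstract}

\maketitle

\section{Introduction}

Two bimodal Bose-Einstein condensates form a pair of large spins that can be addressed separately. Kurkjian, Paw\l owski, Treutlein and Sinatra showed that letting one component of each condensate collide with the other produces Einstein-Podolsky-Rosen (EPR) entanglement at short times \cite{KPTS}. Spatial dynamics and losses were examined later \cite{KPS,SP}, and the EPR paradox has since been observed with two condensates \cite{Colciaghi}. A Bell violation is a strictly stronger property \cite{Wiseman}. Here we ask whether the collisional scheme can reach it when many atoms are lost and the counting is coarse, and how much loss is too much.

Several Bell tests for large ensembles have been proposed. For a split twisted condensate, parity measurements give a violation that numerically approaches the quantum maximum at $\chi t=\pi/2$ \cite{Oudot}, but they must resolve single atoms. Binning the counts by their sign gives violations that shrink as the ensembles grow \cite{Kitzinger}. Local Kerr interactions acting on entangled cat states allow a large violation with coarse detection \cite{Kerr}. They too need $\chi t\sim1$, and at such times a single lost atom dephases the state \cite{SC}. For a state-independent loss rate $\gamma$ this requires $\gamma\lesssim\chi/N$. Finally, some superpositions of Dicke states remain nonlocal after a finite fraction of the particles is removed \cite{GD,Scala}. In those works the state is given, and the losses come after its preparation.

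In the present work the losses act throughout the preparation and the local operations. We show that the maximal violation survives up to $\gamma\approx\chi N^{2/3}$, and that no sequence does better by a power of $N$.

Each half of the argument starts from an earlier idea. Our non-Gaussian step adapts the cubic gate of Yanagimoto \emph{et al.} \cite{Yanagimoto}, in which a Kerr interaction is placed between two squeezers. Their scaling corresponds to our gain $N^{1/6}$. We build the squeezers from the lossy collisions themselves, and add an echo that removes the sensitivity to the atom number. For the converse, the closest work is that of Hern\'andez, Ranard and Riedel \cite{HRR}. Using mixtures of Gaussian states, they showed that quantum and classical evolutions agree when the diffusion constant satisfies $D\gg\hbar^{4/3}$. With $\hbar=1/N$ this is the exponent that we find. Their error bound grows linearly in time, and a bound of that form, summed over the lifetime $1/\gamma$, would only cover $\gamma\gg\chi N^{4/5}$. We reach all durations by expanding to arbitrary order around packets narrower than the vacuum. Wigner negativity in a lossy Kerr oscillator is studied in Ref.~\cite{Raza}.

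Section \ref{sec:scheme} describes the allowed sequences and Sec.~\ref{sec:model} the model. The Bell test is constructed in Sec.~\ref{sec:weak}. The local model and the resulting threshold are obtained in Sec.~\ref{sec:strong}. Four calculations are placed in the appendices.

\section{Considered sequences}
\label{sec:scheme}

Alice holds condensate $a$ and Bob condensate $b$. At $t=0$ every atom is in the internal state $(\ket0+\ket1)/\sqrt2$, so both spins point along $x$. A \emph{pulse} is an instantaneous rotation of either spin. A \emph{sequence} has three stages.

(i) Collisions act within and between the condensates, interrupted by any number of pulses.

(ii) The condensates are separated and each party receives a setting. Each then applies pulses and collisions within its own condensate. These operations and their duration depend only on that party's setting.

(iii) Each party counts its two populations and computes an output from the result. The four counts have independent Gaussian errors of standard deviation $\sigma$. No run is discarded.

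We call $T$ the longest total duration. Compared with Ref.~\cite{KPTS}, the added resources are the intermediate pulses and the local collisions of stage (ii). For two settings per party and outputs $\pm1$ with correlations $E_{ij}$, the Clauser-Horne-Shimony-Holt value is
\be
\mathcal B=E_{00}+E_{01}+E_{10}-E_{11}.
\ee
It is at most $2$ in a local model and at most $2\sqrt2$ in quantum mechanics \cite{CHSH}.

\section{Four-mode model with losses}
\label{sec:model}

\subsection{Master equation}

We set $\hbar=1$ and use the nonlinear Hamiltonian of Ref.~\cite{KPTS}, omitting as there the terms linear in $S_z$:
\be
H=\chi_a(S_z^a)^2+\chi_b(S_z^b)^2-\chi_{ab}S_z^aS_z^b .
\label{eq:H}
\ee
The coefficients are piecewise constant in time and at most $2\chi$ in modulus, with $\chi_{ab}=0$ in stage (ii). Between pulses,
\be
\dot\rho=-i[H,\rho]+\gamma\sum_{L\in\{a_0,a_1,b_0,b_1\}}\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big).
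\label{eq:master}
\ee
We write $N$ for the nominal atom number of each condensate and $\Omega=N\chi$ for the mean-field rate. The letter $C$ denotes constants independent of $N$, $\gamma$ and $\sigma$.

\subsection{Evolution for a given loss history}

The atom number of each condensate commutes with $H$ and with the pulses. Each atom is therefore lost independently at rate $\gamma$, whatever the spin state. We can fix a \emph{history}, consisting of the initial numbers and the loss times, and average over histories at the end.

Consider one condensate with $N_t$ atoms at time $t$, and let $\hat n=\hat c^\dagger\hat c$ count the atoms pointing along $-x$. The Holstein-Primakoff representation reads
\be
S_x=N_t/2-\hat n,\qquad S_y+iS_z=(N_t-\hat n)_+^{1/2}\,\hat c ,
\ee
where $(\cdot)_+$ is the positive part. The loss of one atom is the channel with Kraus operators
\be
K_0=(1-\hat n/N_t)_+^{1/2},\qquad K_1=\hat c\,[\max(\hat n,N_t)]^{-1/2}.
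\ee
These expressions are exact on the physical subspace $\hat n\le N_t$. They extend the dynamics to a trace-preserving one on the whole oscillator space, in which the initial state is the vacuum.

Let $\hat c=(q+ip)/\sqrt2$ and
\be
q_\theta=q\cos\theta+p\sin\theta,\qquad Q_\theta=\sqrt{2/N}\,(S_y\cos\theta+S_z\sin\theta).
\ee
Since $|(N_t-n)_+^{1/2}-N_t^{1/2}|\le n/N_t^{1/2}$, we have for $N/2\le N_t\le2N$
\be
\big\|(\hat n+1)^k\big(Q_\theta-\sqrt{N_t/N}\,q_\theta\big)\phi\big\|\le\frac{C_k}{N}\big\|(\hat n+1)^{k+3/2}\phi\big\| .
\label{eq:HP}
\ee

The loss channel is covariant under rotations. By placing pulses before and after an interval of collisions, we can therefore twist about any axis $\vec e$ and add any term linear in $\vec e\cdot\vec S$. A pulse about $x$ acts exactly as a phase-space rotation $e^{-i\theta\hat n}$.

We compare the state $\rho(t)$ with a normalized trial vector $\phi(t)$. A loss changes $\ket\phi\bra\phi$ in trace norm by at most $2\|(1-K_0)\phi\|+\|K_1\phi\|^2\le3\|\hat n\phi\|/N_t$. The exact evolution contracts the trace norm, so Duhamel's formula shows that $\|\rho-\ket\phi\bra\phi\|_1$ increases by at most
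\be
2\int\big\|(H-e(t)-i\partial_t)\phi\big\|\,dt+\sum_{\rm losses}\frac{3\|\hat n\phi\|}{N_t},
\label{eq:duhamel}
\ee
for any real function $e(t)$. We call this increase the \emph{cost} of a step.

\section{Maximal Bell violation at weak loss}
\label{sec:weak}

We use a single entangling interval, in which $\chi_a$, $\chi_b$ and $\chi_{ab}\neq0$ are any fixed multiples of $\chi$ allowed in Eq.~\eqref{eq:H}. This includes the three ratios studied in Ref.~\cite{KPTS}. At all other times $\chi_a=\chi_b=\chi$ and $\chi_{ab}=0$.

\begin{theorem}
\label{th:1}
For every $\varepsilon>0$ there are constants $K$, $\mu>0$ and $N_0$ with the following property. For each $N\ge N_0$ there exist

(a) a sequence with at most $K$ pulses and $\Omega T\le KN^{1/6}$, and

(b) a sequence with at most $K\ln N$ pulses and $\Omega T\le K\ln N$,

\noindent each of which gives $\mathcal B\ge2\sqrt2-\varepsilon$ whenever
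\be
\big\langle|N_{a,b}(0)-N|\big\rangle\le\mu N^{2/3},\qquad \gamma T\le\mu N^{-1/3},\qquad\sigma\le\mu N^{2/3}.
\label{eq:hyp}
\ee
The sequences do not depend on $\gamma$, on $\sigma$ or on the actual atom numbers.
\end{theorem}

Fixed and Poissonian initial numbers both satisfy the first condition for large $N$. Even sequence (a), with $\chi T=O(N^{-5/6})$, is asymptotically shorter than the squeezing time $\chi t\sim N^{-2/3}$ used as the time scale in Ref.~\cite{KPTS}. We first design a test for two ideal oscillators, and then implement its gates with atoms.

\subsection{Test with two oscillators}

Let $\psi_r$ be the two-mode squeezed vacuum in which $q_a-q_b$ and $p_a+p_b$ have variance $e^{-2r}$. We use the modular observables familiar from Refs.~\cite{GKP,Ketterer},
\be
X=\sgn\cos p,\qquad Z=\sgn\cos\pi q .
\ee
The Fourier series of $X$ contains only translations of $q$ by odd integers, and these reverse $Z$. Hence $X^2=Z^2=1$ and $XZ=-ZX$. Applying $e^{i\vartheta Z/2}$ and then measuring $X$ amounts to measuring $Xe^{i\vartheta Z}$.

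The values of $Z_a$ and $Z_b$ differ only if the square wave jumps between $q_a$ and $q_b$. This requires $|q_a-q_b|>h$, or $q_a$ within $h$ of a jump, so its probability is at most $e^{-2r}/h^2+Ch$ for any $h>0$. The same argument applies to $p_a$ and $-p_b$. Thus $(Z_a-Z_b)\psi_r\to0$ and $(X_aX_b-1)\psi_r\to0$ as $r\to\infty$. The correlation is real, so
\be
\big\langle X_ae^{i\vartheta Z_a}X_be^{i\vartheta'Z_b}\big\rangle=\operatorname{Re}\big\langle e^{i(\vartheta+\vartheta')Z_a}\big\rangle+o(1)=\cos(\vartheta+\vartheta')+o(1).
\ee
The angles $\vartheta\in\{0,\pi/2\}$ and $\vartheta'\in\{-\pi/4,\pi/4\}$ give $\mathcal B\to2\sqrt2$.

Appendix \ref{app:synthesis} shows that $e^{i\vartheta Z/2}$ is a strong limit of finite products of Gaussian gates and cubic gates $e^{i\kappa q^3}$. By a Gaussian gate we mean one generated by homogeneous quadratic forms in $q$ and $p$. We fix $r$ and four such finite circuits giving $\mathcal B\ge2\sqrt2-\varepsilon/2$. They do not depend on $N$, and constants in this section may depend on them. Every vector occurring in these circuits is a Schwartz function.

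\subsection{Gaussian gates}

Set $\lambda=N^{1/6}$. For a given history, let $mN^{2/3}$ be the sum, over both condensates, of the initial deviation from $N$ and the number of lost atoms. Then $\langle m\rangle\le C\mu$ by Eq.~\eqref{eq:hyp}, and $|N_t/N-1|\le m\lambda^{-2}$. We assume $m\le1$. The other histories have probability at most $C\mu$.

We say that a trial vector has \emph{amplitude} $\Lambda\ge1$ if it results from a Schwartz vector, with seminorms bounded independently of $N$, by a linear canonical transformation and a displacement both of norm at most $C\Lambda$. It then satisfies $\|(\hat n+1)^k\phi\|\le C_k\Lambda^{2k}$. All our trial vectors have amplitude at most $\lambda$. The sum over losses in Eq.~\eqref{eq:duhamel} is therefore at most
\be
CmN^{2/3}\lambda^2/N=Cm
\ee
for the whole sequence. It remains to bound the integral.

Twisting about an axis orthogonal to $x$ gives $H=\Omega Q_\theta^2/2$. After a time $s/\Omega$ this approximates the shear $e^{-isq_\theta^2/2}$. By Eq.~\eqref{eq:HP}, the cost at amplitude $\Lambda$ is at most
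\be
Cs\big(m\lambda^{-2}\|q_\theta^2\phi\|+\Lambda^4\lambda^{-6}\big),
\label{eq:shear}
\ee
where $\|q_\theta^2\phi\|$ is constant during the shear. The singular values of a shear are $G^{\pm1}$ with $s=G-1/G$. By the singular value decomposition, every one-mode Gaussian gate is then, up to a phase, a shear with $s\ge0$ between two rotations. A fixed Gaussian gate thus costs $O(m+\lambda^{-2})$, even at amplitude $\lambda$.

We also need the amplifier $A$, defined by $A^\dagger qA=\lambda q$ and $A^\dagger pA=p/\lambda$, and its inverse. Each connects a vector of amplitude $1$ with one of amplitude $\lambda$. Its realization is the only difference between the two sequences.

\paragraph{One long shear.} Take $s=\lambda-1/\lambda$. Evaluating $\|q_\theta^2\phi\|$ at the end where the amplitude is $1$, we find from Eq.~\eqref{eq:shear} a cost $O(\lambda^{-1})$.

\paragraph{Repeated shears.} Take $\lceil\log_2\lambda\rceil$ amplifiers of equal gain, which lies between $\sqrt2$ and $2$. This is in the spirit of pulsed two-axis twisting \cite{Liu}. The costs \eqref{eq:shear} form geometric series, with sum $O(m+\lambda^{-2})$. The duration is $O(\ln N/\Omega)$.

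Finally, the entangling interval, of duration $2\sinh(2r)/(N|\chi_{ab}|)$, approximates $e^{\pm i\sinh(2r)p_ap_b}$ times local shears. By Eq.~\eqref{eq:HP} its cost is $O(\lambda^{-2})$. Acting on the vacuum, it gives a pure Gaussian state whose reduced covariance matrix has determinant $\cosh^2(2r)/4$. Local Gaussian gates turn any such state into $\psi_r$ \cite{Botero}.

\subsection{Cubic gate with an atom-number echo}

A cubic term appears when the twisting axis is tilted toward the mean spin. Take $\vec e=(\vec e_y+\eta\vec e_x)/\sqrt2$ with $\eta=\pm1$, and
\be
H=\chi\Big(\vec e\cdot\vec S-\frac{\eta N}{2\sqrt2}\Big)^2 .
\ee
In terms of $s=\Omega t/2$, $\ell=\sqrt{2/N}$ and $\nu=(N_t-N)/2$, the generator is
\be
H_s=\tfrac12\big[Q_0+\eta\ell(\nu-\hat n)\big]^2 .
\label{eq:tilt}
\ee
The product of $Q_0$ and $\hat n$ is the wanted nonlinearity. It comes with the product of $Q_0$ and $\nu$, which would destroy the gate already for Poissonian number fluctuations. We remove the latter by giving $\eta$ the signs $+,-,-,+$ on four consecutive intervals of length $w$. Then
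\be
\int_0^{4w}\eta\,ds=\int_0^{4w}\eta s\,ds=0,\qquad\int_0^{4w}\eta s^2\,ds=4w^3 .
\label{eq:echo}
\ee

Let $\psi$ be the input of the gate. We apply $A$ and then the tilted twisting, and use the trial vector
\be
\phi(s)=e^{-isq^2/2-id(s)q}\,A\,e^{i\kappa(s)q^3}\psi,
\label{eq:trial}
\ee
with
\be
d(s)=\ell\int_0^s\eta\nu\,ds',\qquad\kappa(s)=\frac1{\sqrt2}\int_0^s\eta\,(1+s'^2)\,ds' .
\ee
Since $|d|\le Cm\lambda$, this vector has amplitude $\lambda$. Appendix \ref{app:tilt} shows that the cost is $O(m+\lambda^{-2})$. By Eq.~\eqref{eq:echo} the final coefficient is $\kappa(4w)=2\sqrt2\,w^3$. Reversing all the signs gives its opposite, so any value can be obtained.

Because $e^{-idq}A=Ae^{-i\lambda dq}$, dropping the final displacement costs at most
\be
C\lambda|d(4w)|\le C\lambda^{-2}|I|,\qquad I=\int_0^{4w}\eta\nu\,ds .
\ee
The value of $\nu$ at the start of the twisting does not contribute to $I$. Each atom present at that moment contributes an independent bounded term, which is nonzero with probability at most $\gamma T$. Its mean is
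\be
-\frac12\int_0^{4w}\eta\,\big(1-e^{-2\gamma s/\Omega}\big)\,ds=O\big((\gamma T)^2\big),
\ee
again by Eq.~\eqref{eq:echo}. Therefore
\be
\langle|I|\rangle\le C\big[N(\gamma T)^2+\sqrt{N\gamma T}\big]\le C\sqrt\mu\,\lambda^2 .
\ee
We complete the gate by applying $e^{2iwq^2}$ and then $A^{-1}$. Its average cost is $O(\sqrt\mu+\lambda^{-1})$.

\subsection{Readout}

To measure $p$, each party rotates $p$ into $q$, applies $A$, and maps $S_y$ onto $S_z$ with a pulse. Such amplification before detection is standard in metrology \cite{Davis}. The party divides the counted value of $S_z$ by $\lambda\sqrt{N/2}=N^{2/3}/\sqrt2$, obtaining a number $y$, and outputs $\sgn\cos y$.

The number of gates is fixed, so the average cost of the whole sequence is $O(\sqrt\mu+\lambda^{-1})$. Counting errors change $y$ by $O(\mu)$ in root mean square. On a Schwartz vector, Eq.~\eqref{eq:HP} shows that $A^\dagger(Q_0/\lambda)A-q$ has norm $O(\lambda^{-2})$. By Duhamel's formula, the characteristic function of $(y_a,y_b)$ then converges to that of $(p_a,p_b)$ in the ideal circuit, whenever $N\to\infty$ and $\mu\to0$.

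The limiting distribution has a density, and $\sgn\cos$ is continuous almost everywhere. The four correlations therefore converge along every such limit. For $\mu$ small and $N$ large, $\mathcal B$ is consequently within $\varepsilon/2$ of its ideal value. Each gate uses a bounded number of pulses and a time $O(1/\Omega)$, apart from the amplifiers. This proves Theorem~\ref{th:1}.

\section{Local model at strong loss}
\label{sec:strong}

We now allow any sequence of Sec.~\ref{sec:scheme}, with any number of settings and any processing of the counts. The initial atom numbers are independent and Poissonian with mean $N$. The initial state is then a mixture of four-mode coherent states with amplitudes of norm $\sqrt{2N}$, and it suffices to treat one of them.

\begin{theorem}
\label{th:2}
There is an absolute constant $c_1>0$ with the following property. Let $0<\delta\le1/9$ and $\sigma\ge N^{1/3+\delta}$, and suppose that
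\be
\gamma\ge\Omega N^{-1/3+\delta}\qquad\text{or}\qquad\Omega T\le c_1\ln N .
\label{eq:cases}
\ee
Then every sequence has a local hidden variable model that reproduces the distribution of the counts, for each pair of settings, within $C_\delta N^{-3\delta}$ in total variation. In particular $\mathcal B\le2+C'_\delta N^{-3\delta}$.
\end{theorem}

The first alternative places no restriction on the duration or on the number of pulses. As in Bell's discussion of the EPR state \cite{Bell}, the hidden variable will be a point of phase space. Constants in this section depend only on $\delta$, and we may take $N$ large.

\subsection{Narrow packets}

For $z\in\mathbb C^4$ and $0<v\le1/2$, let $G_z^v$ be the operator with Wigner function
\be
W(z')=(\pi v)^{-4}\exp\big(-|z'-z|^2/v\big).
\ee
It has unit trace and is a product over the modes. For $v=1/2$ it is a coherent state. For $v<1/2$ it is not positive. Each factor is then a displaced thermal operator with mean occupation $v-1/2$, whose trace norm is $1/(2v)$.

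The following lemma, proved in Appendix \ref{app:window}, says that over a short time such a packet evolves into a \emph{positive} mixture of packets. Put $\tau=\min(1/\Omega,1/\gamma)$.

\begin{lemma}
\label{lem}
There is an absolute constant $c_0\in(0,1/4]$ with the following property. Let $\Phi$ be the exact evolution, including any pulses, over a time $t\le\tau$. Suppose that $|z|\le3\sqrt N$ and
\be
c_0^3N^{-1/3+\delta}\le v,v'\le\tfrac12,\qquad v'\le c_0(v+\gamma t).
\label{eq:widths}
\ee
Then there is a probability measure $\Pi(dz'|z)$, supported in $|z'|\le|z|+CN^{1/10}$, such that
\be
\Big\|\Phi(G_z^v)-\int\Pi(dz'|z)\,G_{z'}^{v'}\Big\|_1\le CN^{-2}.
\ee
The same holds for the two modes of one condensate when $\chi_{ab}=0$.
\end{lemma}

\subsection{Hidden variables}

Divide stage (i), and each party's stage (ii), into windows of length $\tau$ followed by at most one shorter window. We start from $v=1/2$ and apply the lemma to one window after another.

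Under the first alternative in Eq.~\eqref{eq:cases}, we have $\gamma\tau\ge N^{-1/3+\delta}$. At the time $2\ln N/\gamma$, a condensate is empty except with probability $1/N$. We may omit all later evolution with an error $O(1/N)$, which leaves $O(N^{1/3}\ln N)$ windows. After a full window we take $v'=c_0\gamma\tau$, and after a shorter one $v'=c_0v$. Each party meets at most two shorter windows, so Eq.~\eqref{eq:widths} always holds.

If only the second alternative holds, then $\tau=1/\Omega$ and each party meets at most $c_1\ln N+2$ windows. We take $v'=c_0v$ every time. With $c_1=2/[9\ln(1/c_0)]$ the width stays above $c_0^2N^{-2/9}/2$, so Eq.~\eqref{eq:widths} again holds.

In both cases $|z|$ grows in total by $O(N^{13/30}\ln N)$. It therefore stays below $3\sqrt N$, as the lemma requires.

The exact evolution contracts the trace norm, so the errors of successive windows add. At the end of stage (i) the state is within $O(N^{-3/2})$ of
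\be
\int P(dz)\;G_{z_a}^v\otimes G_{z_b}^v ,
\ee
where $P$ is a probability measure that does not depend on the settings.

In stage (ii) the evolution is a tensor product, and we apply the lemma to each factor separately. The error in one factor is multiplied by the trace norm of the other, which is $O(N^{2/3})$. Up to $O(N^{-5/6})$, the final state for the settings $i,j$ is thus
\be
\int P(dz)\,\Pi_i^a(dz_a'|z_a)\,\Pi_j^b(dz_b'|z_b)\;G_{z_a'}^{v_i}\otimes G_{z_b'}^{v_j}.
\label{eq:lhv}
\ee
Here $\Pi_i^a$ and $\Pi_j^b$ are probability kernels, each depending on one setting only, and $v_i$, $v_j$ are the final widths of the two parties.

It remains to count the atoms. For a one-mode packet $G_z^v$ the noisy count has a signed density. Appendix \ref{app:count} shows that it is within $O(N^{-3\delta})$, in $L^1$ norm, of the Gaussian probability density with mean $|z|^2$ and variance $\sigma^2+2v|z|^2$. Substituting these Gaussians for the four modes in Eq.~\eqref{eq:lhv} gives a local model with hidden variable $z$. This proves Theorem~\ref{th:2}.

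\subsection{Threshold}

Take Poissonian atom numbers, $\sigma=N^\alpha$ with $1/3<\alpha<2/3$, and $\gamma=\Omega N^{-\beta}$. This range of $\alpha$ includes counting errors at the projection noise level. Let $\mathcal B_{\max}$ be the supremum of $\mathcal B$ over all sequences. Theorems~\ref{th:1}(b) and \ref{th:2} give
\be
\lim_{N\to\infty}\mathcal B_{\max}=
\begin{cases}2\sqrt2,&\beta>1/3,\\[2pt] 2,&\beta<1/3.\end{cases}
\label{eq:threshold}
\ee
For $\beta>1/3$, the shortest time needed to reach any fixed value in $(2,2\sqrt2)$ lies between two constant multiples of $\ln N/\Omega$.

At fixed density and fixed lifetime one has $\chi\propto1/N$ and $\beta=0$. Every such sequence then becomes local as $N$ grows. In particular, the loss-resistant nonlocal states of Ref.~\cite{GD} cannot be prepared in this way in that limit.

\section{Conclusion}

The collisions that generate EPR entanglement between two condensates also suffice, together with local pulses, for a Bell violation arbitrarily close to the quantum maximum. The test needs no single-atom resolution and tolerates a number of lost atoms proportional to $N^{2/3}$. The allowed loss rate rises from $\chi/N$, for schemes based on cat states, to $\chi N^{2/3}$ up to a logarithm. Equation~\eqref{eq:threshold} shows that this exponent cannot be improved by any choice of pulses or duration.

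These are statements about scaling. We have not estimated the constants $K$, $\mu$ and $N_0$, and the synthesis of Appendix \ref{app:synthesis} makes no attempt to use few gates. The pulses are assumed perfect. Spatial dynamics and two- and three-body losses lie outside the model. The converse assumes Poissonian atom numbers and coarse counting, and we have not determined $\mathcal B_{\max}$ at $\beta=1/3$. Finding a short circuit with a useful violation at a few thousand atoms is a natural next step.

\appendix

\section{From cubic gates to a square wave}
\label{app:synthesis}

The universality of Gaussian and cubic gates goes back to Ref.~\cite{LB}. We prove the case that we need with a conjugation argument from control theory \cite{DN}.

Let $\mathcal G$ be the set of unitaries that are strong limits of finite products of these gates, with global phases included. It is closed under products and under strong limits that are unitary. Let $\mathcal P$ be the set of real polynomials $f$ such that $e^{isf(q)}\in\mathcal G$ for all real $s$. It is a vector space containing $1$, $q^2$ and $q^3$.

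For $f\in\mathcal P$ and $h>0$,
\be
e^{-if/h}\,e^{-ish^2p^2}\,e^{if/h}=e^{-is(hp+f')^2}\in\mathcal G .
\ee
For a Schwartz vector $\psi$, Duhamel's formula gives
\be
\big\|\big(e^{-is(hp+f')^2}-e^{-isf'^2}\big)\psi\big\|\le|s|\sup_{|s'|\le|s|}\big\|\big[(hp+f')^2-f'^2\big]e^{-is'f'^2}\psi\big\|=O(h).
\ee
Hence $f'^2\in\mathcal P$. By polarization, $f'g'\in\mathcal P$ whenever $f,g\in\mathcal P$. Taking $f=q^k$ and $g=q^3$ gives $q^{k+1}$, so $\mathcal P$ contains every even polynomial.

By the Weierstrass theorem, the even function $\sgn\cos\pi q$ is almost everywhere a pointwise limit of even polynomials. Dominated convergence then gives $e^{i\vartheta Z/2}\in\mathcal G$. Strong convergence persists after taking the tensor product with the other mode.

\section{Cost of the tilted twisting}
\label{app:tilt}

Here $O(\cdot)$ bounds the norm of an operator applied to the vector under consideration. On the trial vector \eqref{eq:trial}, each factor $q$ counts as $\lambda$ and each factor $\hat n$ as $\lambda^2$. By Eq.~\eqref{eq:HP}, $Q_0-q$ counts as $m\lambda^{-1}+\lambda^{-3}$. Also $\ell=\sqrt2\lambda^{-3}$ and $|\nu|\le m\lambda^4$. It follows that each of
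\be
Q_0^2-q^2,\qquad\ell\nu(Q_0-q),\qquad\ell\{Q_0-q,\hat n\},\qquad\ell^2\nu\hat n,\qquad\ell^2\hat n^2
\ee
is $O(m+\lambda^{-2})$. Expanding Eq.~\eqref{eq:tilt}, we obtain
\be
H_s=\frac{q^2}2+\eta\ell\nu q-\frac{\eta\ell}2\{q,\hat n\}+\frac{\ell^2\nu^2}2+O(m+\lambda^{-2}).
\label{eq:expand}
\ee
The fourth term is a number, which we absorb in the function $e$ of Eq.~\eqref{eq:duhamel}.

Let $V=e^{-isq^2/2-idq}A$. Then $V^\dagger qV=\lambda q$ and $V^\dagger pV=p/\lambda-s\lambda q-d$. Using $\hat n=(q^2+p^2-1)/2$ and $|d|\le Cm\lambda$, we find on the vector $e^{i\kappa q^3}\psi$
\begin{align}
V^\dagger\hat nV&=\tfrac12(1+s^2)\lambda^2q^2+O(1+m\lambda^2),\\
\frac\ell2V^\dagger\{q,\hat n\}V&=\frac{1+s^2}{\sqrt2}\,q^3+O(m+\lambda^{-2}).
\end{align}
On the other hand, differentiating Eq.~\eqref{eq:trial} gives
\be
i\partial_s\phi=\Big(\frac{q^2}2+\eta\ell\nu q\Big)\phi-\eta\,\frac{1+s^2}{\sqrt2}\,Vq^3e^{i\kappa q^3}\psi .
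\ee
This matches the first three terms of Eq.~\eqref{eq:expand} up to $O(m+\lambda^{-2})$. Integrating over the fixed interval $[0,4w]$ gives the stated cost.

\section{Evolution of a packet during one window}
\label{app:window}

We prove Lemma~\ref{lem} for four modes. The proof for two modes is the same.

\paragraph{Linearization.} Up to a constant, the Weyl symbol of $H$ is the quartic polynomial obtained by replacing $S_z^a$ with $(|z_{a1}|^2-|z_{a0}|^2)/2$, and likewise for $b$. Let $\zeta(s)$ be the corresponding classical trajectory starting at $z$, with amplitude damping $\gamma/2$ and with the pulses included. Its norm does not increase. At $\zeta(s)$, the derivatives of the symbol of orders two, three and four are therefore $O(\Omega)$, $O(\Omega N^{-1/2})$ and $O(\Omega/N)$.

Let $u\in\mathbb R^8$ be the deviation from $\zeta(s)$. Between pulses, the exact equation for the Wigner function has the form
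\be
\partial_sW=(\mathcal L+\mathcal V)W .
\ee
The operator $\mathcal L$ contains the losses and the quadratic part of the symbol. It is a Fokker-Planck operator with linear drift and constant diffusion. The operator $\mathcal V$ is the commutator with the cubic and quartic parts. It is a polynomial in $u$ and $\partial_u$, with terms of degree three and coefficients $O(\Omega N^{-1/2})$, and terms of degree four and coefficients $O(\Omega/N)$.

Pulses act on $u$ as orthogonal maps, and we include them in the propagator $\mathcal U(s,s')$ of $\mathcal L$. Since $t\le\tau$, the linear flow and its inverse are bounded by an absolute constant. The packet therefore evolves under $\mathcal U$ into a centered Gaussian $\Gamma_s$ whose covariance satisfies
\be
2c_0(v+\gamma s)\le\Sigma_s\le C
\label{eq:cov}
\ee
for an absolute $c_0\le1/4$. Covariances are measured in units in which $G_z^v$ has covariance $v$.

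\paragraph{Size of the corrections.} We say that a function has \emph{size} at most $S$ at time $s$ if it can be written as
\be
\sum_\alpha c_\alpha(\sqrt v\,\partial_u)^\alpha\,\Gamma_s,\qquad\sum_\alpha|c_\alpha|\le S ,
\ee
where $\alpha$ is a multi-index whose degree is bounded in terms of $\delta$. Three facts will be used.

First, $\mathcal U$ increases the size by at most a constant factor. Indeed, commuting a derivative through $\mathcal U$ transforms it by the linear flow.

Second, a derivative or a multiplication by a component of $u$ increases the size by at most a factor $Cv^{-1/2}$. For the multiplication, commute $u$ through the derivatives and use $u\Gamma_s=-\frac12\Sigma_s\partial_u\Gamma_s$. Hence $\mathcal V$ increases the size by at most a factor $C\Omega\omega$, where
\be
\omega=v^{-3/2}N^{-1/2}\le CN^{-3\delta/2}.
\ee
The quartic part is smaller than this by a factor $(Nv)^{-1/2}$.

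Third, an operator $R$ whose Wigner function has size $S$ satisfies $\|R\|_1\le Cv^{-5}S$. To see this, let $\hat n_\zeta$ be the total number operator displaced to $\zeta(s)$, and write
\be
\|R\|_1\le\|(\hat n_\zeta+1)^{-3}\|_2\,\|(\hat n_\zeta+1)^3R\|_2
\ee
in terms of Hilbert-Schmidt norms. The first factor is finite for four modes. Left multiplication by $(\hat n_\zeta+1)^3$ acts on the Wigner function as a polynomial of degree six in $u$ and $\partial_u$, so it gives size $Cv^{-3}S$. The Hilbert-Schmidt norm is proportional to the $L^2$ norm of the Wigner function. By Eq.~\eqref{eq:cov}, that norm is at most $Cv^{-2}$ times the size.

\paragraph{Expansion.} Define
\be
W_0(s)=\Gamma_s,\qquad W_k(s)=\int_0^s\mathcal U(s,s')\,\mathcal V(s')\,W_{k-1}(s')\,ds' .
\ee
Since $\Omega t\le1$, the size of $W_k$ is at most $C_k\omega^k$. For $k\ge1$ its integral vanishes, because $\mathcal V$ is a commutator.

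The sum $W^{(M)}=\sum_{k<M}W_k$ solves the exact equation up to the source $-\mathcal VW_{M-1}$. All these functions are Schwartz functions, and the exact evolution contracts the trace norm. The operator with Wigner function $W^{(M)}(t)$ is therefore within $C_Mv^{-5}\omega^M$ of $\Phi(G_z^v)$. We fix $M$, depending only on $\delta$, so that this is $O(N^{-2})$.

\paragraph{Positivity.} The function $W^{(M)}(t)$ is a constant-coefficient differential operator applied to $\Gamma_t$. Let $F$ be the result of applying the same operator to the Gaussian $\Gamma'$ of covariance $\Sigma_t-v'$. By Eqs.~\eqref{eq:widths} and \eqref{eq:cov}, this covariance is at least $c_0v$. Derivatives commute with convolution, so $W^{(M)}(t)$ is exactly the Wigner function of
\be
\int F(u)\,G_{\zeta(t)+u}^{v'}\,du .
\ee
In the standardized variable $\xi$ of $\Gamma'$,
\be
F=\Gamma'\,[1+\omega J(\xi)],\qquad\int F\,du=1,
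\ee
where $J$ is a real polynomial whose degree and coefficients are bounded in terms of $\delta$.

Choose $0<\theta\le1/10$ with $\theta\deg J<\delta$. For large $N$, the function $F$ is positive on $|\xi|\le N^\theta$. The integral of $|F|$ outside this region is smaller than any power of $1/N$. We define $\Pi$ by restricting $F$ to the region and normalizing it. The resulting error is negligible, because $\|G_{z'}^{v'}\|_1=O(N^{4/3})$. On the support $|u|\le CN^{1/10}$, which completes the proof.

\section{Counting the atoms of a packet}
\label{app:count}

Consider one mode, with $|z|^2\le9N$ and $v$ in the range \eqref{eq:widths}, and let $\hat n$ now be its population. Put $b=\tan(k/2)$. The Weyl symbol of $e^{ik\hat n}$ at the point $z'$ is $(1-ib)e^{2ib|z'|^2}$. A Gaussian integral gives
\be
\operatorname{Tr}\big[e^{ik\hat n}G_z^v\big]=\frac{1-ib}{1-2ibv}\exp\Big(\frac{2ib|z|^2}{1-2ibv}\Big),
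\label{eq:char}
\ee
which extends smoothly to odd multiples of $\pi$. The counting error multiplies this function by $e^{-\sigma^2k^2/2}$.

Let $\Delta^2=\sigma^2+2v|z|^2$. Center the count at $|z|^2$ and divide it by $\Delta$. Call $\varphi(x)$, with $x=k\Delta$, the Fourier transform of its signed density.

For $|x|\le N^\delta$ we have $|k|\le N^{-1/3}$. Expanding Eq.~\eqref{eq:char} gives
\be
\varphi(x)=e^{-x^2/2+R(k)},\qquad R=O(|k|+N|k|^3),\qquad R'=O(1+Nk^2),
\ee
and $R$ is bounded in this range. There, $\varphi-e^{-x^2/2}$ and its derivative have $L^2$ norms $O(1/\sigma+N/\sigma^3)$.

For larger $|x|$, note that the prefactor in Eq.~\eqref{eq:char} has modulus at most $1/(2v)$. The real part of the exponent is $-4b^2v|z|^2/(1+4b^2v^2)$. This is never positive, and it is at most $-2v|z|^2k^2/3$ for $|k|\le1$. Up to powers of $N$ and $x$, both $\varphi$ and $\varphi'$ are thus bounded by $e^{-x^2/3}$ for $|k|\le1$, and by $e^{-\sigma^2k^2/2}$ for $|k|>1$. The range $|x|>N^\delta$ contributes less than any power of $1/N$.

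By the Cauchy-Schwarz inequality and Plancherel's theorem, $\|f\|_{L^1}\le C(\|\hat f\|_{L^2}+\|\hat f'\|_{L^2})$. The signed density is therefore within
\be
O(1/\sigma+N/\sigma^3)+O(1/N)=O(N^{-3\delta})
\ee
of the Gaussian used in Sec.~\ref{sec:strong}.

\end{document}
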